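\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\Dom}{\mathrm{Dom}_N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

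\begin{document}

\title[A short proof of weak convergence for Fleming-Viot]{A short proof of uniform in time weak convergence for the Fleming-Viot system with hard killing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ Brownian particles in a smooth bounded domain, each of which is placed on top of a randomly chosen other particle whenever it reaches the boundary. Cardaliaguet, Cirant, Jackson and Souganidis recently proved that the empirical measure of this system follows the normalized Dirichlet heat flow with a weak error of order $1/N$, uniformly in time. We give a short, self-contained proof of their theorem. We compare the system with independent particles which are killed and not replaced. Exchanging one of these with an independent copy shows that the total effect of the replacements is controlled by the reciprocal of the number of survivors. The argument needs no spatial derivatives of the test functional, and it allows initial laws whose support reaches the boundary.
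\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the rate at which the Fleming-Viot particle system of Burdzy, Ho{\l}yst and March \cite{BHM} approaches its mean field limit. Cardaliaguet, Cirant, Jackson and Souganidis \cite{CCJS} showed that the weak error is of order $1/N$, uniformly in time. They project an infinite-dimensional transport equation onto the state space of the particles, and absorb the resulting singular errors with a family of barrier functions.

We prove the same estimate, under weaker hypotheses, without the transport equation. Our approximate solution is an expectation over independent killed particles. It solves the heat equation exactly, and its defect on the boundary is removed by one explicit correction. Besides It\^o's formula, we use only textbook facts about the heat equation.

\subsection{The Fleming-Viot particle system}

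Let $D\subset\R^d$ be a bounded, connected open set with smooth boundary, and let $N\ge2$. The process $\bX_t=(X^1_t,\dots,X^N_t)$ takes values in $D^N$. Its coordinates move as independent Brownian motions until one of them reaches $\partial D$. That coordinate is then reset to the current value of one of the other $N-1$, selected uniformly, and the motion starts afresh. We write
\[
m^N_\bx=\frac1N\sum_{i=1}^N\delta_{x^i},\qquad m^N_t=m^N_{\bX_t}.
\]
For $m\in\cP(D)$, let $p^m_t$ be the solution of $\partial_tp=\frac12\Delta p$ in $D$ with zero boundary values and $p_0=m$. The mean field limit of $m^N_t$ is $\ov p^m_t=p^m_t/p^m_t(D)$. As $t\to\infty$, this measure tends to $\rho$, the principal Dirichlet eigenfunction normalized to be a probability density.

\subsection{Setting and main results}

Given $G:\cP(\ov D)\to\R$, we compare
\[
U(t,m)=G(\ov p^m_t)
\]
with the solution of the backward Kolmogorov equation of the particle system,
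\begin{equation}\label{eqn.VN}
\begin{cases}
\partial_tV^N-\frac12\sum_{i=1}^N\Delta_{x^i}V^N=0, & t>0,\ \bx\in D^N,\\[2pt]
V^N(t,\bx)=\frac1{N-1}\sum_{j\ne i}V^N(t,\bx^{i,j}), & t>0,\ x^i\in\partial D,\ x^j\in D\text{ for }j\ne i,\\[2pt]
V^N(0,\bx)=G(m^N_\bx), & \bx\in D^N.
\end{cases}
\end{equation}
Here $\bx^{i,j}$ is $\bx$ with its $i$th coordinate overwritten by $x^j$. Theorem \ref{thm.VN} below shows that \eqref{eqn.VN} has exactly one classical solution, namely $V^N(t,\bx)=\E_\bx[G(m^N_t)]$.

Let $c=\lambda_2-\lambda_1>0$ be the gap between the first two Dirichlet eigenvalues of $-\frac12\Delta$, and set
\[
[G]=\Big\|\frac{\delta G}{\delta m}\Big\|_\infty+\Big\|\frac{\delta^2G}{\delta m^2}\Big\|_\infty,\qquad \ell(m)=\int_D\dist(x,\partial D)\,m(dx).
\]
Linear derivatives are recalled in Section \ref{sec.prelim}.

\begin{thm}\label{thm.main}
There is a constant $C$, depending only on $D$, with the following property. Let $N\ge2$, let $G$ have two continuous linear derivatives, and let $V^N$ be the classical solution of \eqref{eqn.VN}. If $m_1,\dots,m_N\in\cP(D)$ and $m=\frac1N\sum_im_i$, then for all $t\ge0$,
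\begin{equation}\label{main.est}
\Big|U(t,m)-\int_{D^N}V^N(t,\bx)\,m_1(dx^1)\cdots m_N(dx^N)\Big|\le C[G]\Big(\frac1N+\frac{e^{-ct}}{1+N\ell(m)}\Big).
\end{equation}
In particular, for every $m\in\cP(D)$,
\begin{equation}\label{main.iid}
\sup_{t\ge0}\Big|U(t,m)-\int_{D^N}V^N(t,\bx)\,m^{\otimes N}(d\bx)\Big|\le\frac{C[G]}{N\,\ell(m)}.
\end{equation}
\end{thm}

\begin{rmk}
The main result of \cite{CCJS}, Theorem 1.1 there, bounds the left side of \eqref{main.iid} by $C'/N$ when $G\in\cC^{2+\alpha}(\cP(\ov D))$ and $\supp(m)\Subset D$, with $C'$ depending on $D$, $\|G\|_{\cC^2}$ and $\supp(m)$. Functions in that class have two continuous linear derivatives, and
\[
\|G\|_{\cC^2}=[G]+\|D_mG\|_\infty+\|D_{mm}G\|_\infty\ge[G],\qquad \ell(m)\ge\dist(\supp(m),\partial D).
\]
So \eqref{main.iid} contains that theorem. Taking the $m_i$ to be Dirac masses in \eqref{main.est} also covers deterministic initial conditions.
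\end{rmk}

As in \cite{CCJS}, one can deduce estimates in negative Sobolev norms and at equilibrium. The Sobolev exponent needed there is $\sigma>d/2+2$.

\begin{cor}\label{cor.main}
Let $\sigma>d/2$, and let $H^{-\sigma}$ be the dual of $H^\sigma(D)$. If $\bX_0\sim m^{\otimes N}$, then
\[
\sup_{t\ge0}\E\big[\|m^N_t-\ov p^m_t\|^2_{H^{-\sigma}}\big]\le\frac{C(D,\sigma)}{N\,\ell(m)}.
\]
If $P^N\in\cP(D^N)$ is invariant for $\bX$ and $G$ is as in Theorem \ref{thm.main}, then
\[
\Big|\int_{D^N}G(m^N_\bx)\,P^N(d\bx)-G(\rho)\Big|\le\frac{C(D)[G]}N.
\]
\end{cor}

\subsection{Related literature}

The closest work is \cite{CCJS}, which contains the only earlier proof of the uniform $1/N$ estimate that we know of. From it we take the formulation \eqref{eqn.VN}, the notion of classical solution, and the plan of trapping $V^N$ between a subsolution and a supersolution. We use none of its results.

For linear $G$ and hard killing, errors of order $N^{-1/2}$ on bounded time intervals were obtained by Villemonais \cite{Vil}, and a central limit theorem by C\'erou, Delyon, Guyader and Rousset \cite{CDGR}. Convergence uniformly in time is due to Del Moral and Villemonais \cite{DMV}, and the uniform $L^2$ rate $N^{-1/2}$ to Cox, Horton and Villemonais \cite{CHV}. For soft killing, Rousset \cite{Rou} proved a uniform bias of order $1/N$.

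Three of our ingredients are borrowed.
\begin{itemize}
\item We pass from bounded to unbounded times by a telescoping sum, a standard device for Feynman-Kac particle models \cite{DM}. We follow \cite{CHV} in combining it with a bound on the expected reciprocal of $\sum_i\dist(X^i_t,\partial D)$. That bound is obtained in \cite{CHV} by a coupling with reflected diffusions, and here by a direct computation.
\item Exchanging a sample with an independent copy is the usual way to estimate the weak error of an i.i.d.\ empirical measure; see Chassagneux, Szpruch and Tse \cite{CST}, whose argument is used for the initial condition in \cite{CCJS}. Our estimate \eqref{ind.F} is a variant.
\item Non-explosion of $\bX$ in smooth domains is known \cite{BBF,GK}. The sum of squared distances to the boundary is used for this purpose by Bieniek, Burdzy and Pal \cite{BBP}, and our way of counting jumps with its logarithm is in the spirit of Grigorescu and Kang \cite{GK}. We include the few lines needed.
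\end{itemize}
What appears to be new is the use of the exchange argument on the boundary condition in \eqref{eqn.VN}. This is inequality \eqref{ind.jump}, and it leads to the supersolutions \eqref{def.W}.

\subsection{Proof strategy}

The function $U(t,m^N_\bx)$, used in \cite{CCJS}, solves the heat equation only up to a term involving $D_{mm}U$. This term blows up both when $t$ is small and some particle is close to $\partial D$, and when most particles are close to $\partial D$. Controlling it takes weighted gradient estimates on $D$ and $D\times D$, and barriers matched to those weights.

We avoid this term altogether. Start independent Brownian motions from $\bx$, discard those which reach $\partial D$, and take the expectation of $G$ at the empirical measure of the survivors at time $t$. The result is an exact solution of the heat equation on $D^N$, so only the boundary condition has to be checked.

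Resampling adds a copy of a uniformly chosen particle. Suppose that there are $n$ survivors without it. If the new particle dies, nothing changes. If it survives, it changes $G$ by $O(n^{-1})$. But it is exchangeable with the particle that it copies, and duplicating a uniformly chosen atom leaves an empirical measure unchanged on average. Hence the first order terms cancel in expectation, and $O(n^{-2})$ remains. On the same event, $1/(1+n)$ decreases by an amount of order $n^{-2}$. Adding a multiple of $1/(1+n)$ to $G$ therefore produces a supersolution. The error is at most a multiple of $\E[1/(1+n)]$, which is $O(1/N)$ on bounded time intervals.

For long times, we apply this argument to $U(s,\cdot)$ on intervals of length one. The spectral gap gives a factor $e^{-cs}$, so the errors are summable.

\subsection{Outline of the paper}

Section \ref{sec.prelim} sets up notation. Section \ref{sec.VN} proves a comparison principle and identifies $V^N$. Section \ref{sec.F} contains the exchange argument, and Section \ref{sec.conv} the proofs of the main results. The appendix verifies two standard bounds on the heat flow.

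\section{Preliminaries and notation}\label{sec.prelim}

The letter $C$ denotes positive constants which depend only on $D$ and may change from line to line.

\subsection{The domain $D$}

Let $\partial^1(D^N)$ be the set of $\bx\in\ov D^N$ with exactly one coordinate on $\partial D$, and write $\Delta_\bx=\sum_i\Delta_{x^i}$.

By smoothly truncating the distance to $\partial D$, we obtain $\phi\in C^\infty(\ov D)$ which equals $\dist(\cdot,\partial D)$ near $\partial D$ and satisfies $0<\phi\le1$ and $|\nabla\phi|\le1$ in $D$. It is comparable to $\dist(\cdot,\partial D)$. Since $|\nabla\phi|=1$ near $\partial D$, there is $C_0=C_0(D)>0$ such that
\[
\tfrac12\Delta(\phi^2)=|\nabla\phi|^2+\phi\Delta\phi\ge1-C_0\phi .
\]
Set
\[
Z(\bx)=\sum_{i=1}^N\phi(x^i)^2,\qquad b=C_0\sqrt N .
\]
Then $0<Z\le N$ on $D^N\cup\partial^1(D^N)$. Moreover $|\nabla Z|^2\le4Z$, and $\frac12\Delta_\bx Z\ge N-b\sqrt Z$ by the Cauchy-Schwarz inequality. So, for smooth, convex, non-increasing $f:(0,\infty)\to\R$,
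\begin{equation}\label{Z.int}
\tfrac12\Delta_\bx\big(f(Z)\big)\le f'(Z)\big(N-b\sqrt Z\big)+2Zf''(Z).
\end{equation}
Resampling increases $Z$:
\begin{equation}\label{Z.bdry}
Z(\bx^{i,j})=Z(\bx)+\phi(x^j)^2\qquad\text{if }x^i\in\partial D .
\end{equation}

\subsection{Measures and the heat flow}

Let $\cM$ be the set of finite non-negative Borel measures on $D$. We write $\nu(f)=\int f\,d\nu$, and $\|\nu\|=\sup_{|f|\le1}\nu(f)$ for the total variation norm of a signed measure. On $\cM$ this norm is the total mass, so it is additive. For $\nu\in\cM\setminus\{0\}$, put $\ov\nu=\nu/\|\nu\|$. We identify $\rho$ with the measure $\rho\,dx$.

Let $B^x$ be a Brownian motion started at $x\in\ov D$ and stopped on $\partial D$. The Dirichlet heat semigroup is $Q_tf(x)=\E[f(B^x_t)1_{B^x_t\in D}]$. For $t>0$ it has a kernel $q_t(x,y)$, which is smooth on $(0,\infty)\times\ov D\times\ov D$. It acts on measures by $(\nu Q_t)(f)=\nu(Q_tf)$, so that $p^m_t=mQ_t$ and $\rho Q_t=e^{-\lambda_1t}\rho$. The next lemma is proved in Appendix \ref{app.flow}.

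\begin{lem}\label{lem.flow}
For all $t\ge0$ and $m\in\cP(D)$,
\[
C^{-1}e^{-\lambda_1t}\phi\le Q_t1\le Ce^{-\lambda_1t}\ \text{ in }D,\qquad\quad\|\ov p^m_t-\rho\|\le Ce^{-ct}.
\]
\end{lem}

\subsection{Calculus on spaces of measures}

We give $\cP(\ov D)$ the weak topology. A continuous function $G$ on $\cP(\ov D)$ has a continuous linear derivative if there is a continuous $\frac{\delta G}{\delta m}:\cP(\ov D)\times\ov D\to\R$ such that, for all $\mu,\mu'$,
\begin{equation}\label{def.deriv}
G(\mu')-G(\mu)=\int_0^1\!\!\int\frac{\delta G}{\delta m}\big((1-r)\mu+r\mu',x\big)\,(\mu'-\mu)(dx)\,dr,\qquad\int\frac{\delta G}{\delta m}(\mu,x)\,\mu(dx)=0 .
\end{equation}
It has two continuous linear derivatives if, in addition, each $\frac{\delta G}{\delta m}(\cdot,x)$ has a linear derivative $\frac{\delta^2G}{\delta m^2}(\cdot,x,\cdot)$, jointly continuous in all variables. We fix such a $G$ from now on. By \eqref{def.deriv}, $G$ and $\frac{\delta G}{\delta m}(\cdot,x)$ are Lipschitz for the norm $\|\cdot\|$, with constants $\|\frac{\delta G}{\delta m}\|_\infty$ and $\|\frac{\delta^2G}{\delta m^2}\|_\infty$ respectively.

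\section{The equation for $V^N$}\label{sec.VN}

Let
\[
\Dom=\Big((0,\infty)\times\big(D^N\cup\partial^1(D^N)\big)\Big)\cup\Big(\{0\}\times D^N\Big).
\]
For $t>0$ and $\bx\in\partial^1(D^N)$ with $x^i\in\partial D$, write
\[
\cB W(t,\bx)=W(t,\bx)-\frac1{N-1}\sum_{j\ne i}W(t,\bx^{i,j}).
\]

\begin{defn}\label{def.sol}
A \emph{supersolution} is a continuous function $W:\Dom\to\R$ which is bounded below, is $C^{1,2}$ in $(0,\infty)\times D^N$, and satisfies $\partial_tW-\frac12\Delta_\bx W\ge0$ and $\cB W\ge0$. A \emph{classical solution} of \eqref{eqn.VN} is a function $V$ such that $V$ and $-V$ are supersolutions and $V(0,\bx)=G(m^N_\bx)$ on $D^N$.
\end{defn}

Solutions of the heat equation are smooth in the interior, so these are the classical solutions of \cite[Definition 3.1]{CCJS}.

\begin{thm}\label{thm.VN}
Problem \eqref{eqn.VN} has a unique classical solution. For $\bx\in D^N$ it is given by $V^N(t,\bx)=\E_\bx[G(m^N_t)]$.
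\end{thm}

\subsection{Comparison}

Let $0<\tau_1<\tau_2<\cdots$ be the jump times of $\bX$. The exit time of a Brownian motion from $D$ has no atoms, because $\partial D$ is Lebesgue null. Hence, almost surely, exactly one particle is on $\partial D$ just before each $\tau_k$, and no $\tau_k$ equals a given deterministic time.

\begin{prop}\label{prop.comp}
Almost surely $\tau_k\to\infty$. Moreover, every supersolution $W$ satisfies
\[
\E_\bx\big[W(0,\bX_t)\big]\le W(t,\bx),\qquad t\ge0,\ \bx\in D^N .
\]
\end{prop}

\begin{proof}
Fix $t>0$ and put $t_k=t\wedge\tau_k$. We claim that if $W$ is a supersolution and $\cB W\ge\delta$ for a constant $\delta\ge0$, then
\begin{equation}\label{dynkin}
\E_\bx\big[W(t-t_k,\bX_{t_k})\big]+\delta\sum_{l=1}^k\bP_\bx(\tau_l\le t)\le W(t,\bx),\qquad k\ge1 .
\end{equation}
By It\^o's formula, $W(t-r,\bX_r)$ is a local supermartingale for $r<t_1$. It is bounded below, and $(t-t_1,\bX_{t_1-})\in\Dom$ almost surely. Fatou's lemma therefore gives $\E_\bx[W(t-t_1,\bX_{t_1-})]\le W(t,\bx)$. On $\{\tau_1<t\}$, the jump lowers $W$ by $\cB W\ge\delta$ in conditional mean. This proves \eqref{dynkin} for $k=1$. The general case follows by induction, restarting the process at $\tau_k$ on $\{\tau_k<t\}$.

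Now consider
\[
\Xi(t,\bx)=b^2t-\log Z(\bx)-2b\sqrt{Z(\bx)},
\]
which is bounded below. By \eqref{Z.int} and \eqref{Z.bdry},
\[
\partial_t\Xi-\tfrac12\Delta_\bx\Xi\ge(N-2)\Big(\frac1Z+\frac b{\sqrt Z}\Big)\ge0,\qquad
\cB\Xi\ge\frac1{N-1}\sum_{j\ne i}\log\Big(1+\frac{\phi(x^j)^2}{Z(\bx)}\Big)\ge\frac{\log2}{N-1}.
\]
The last step uses $\prod_j(1+u_j)\ge1+\sum_ju_j$ for $u_j\ge0$. Applying \eqref{dynkin} to $\Xi$ gives $\sum_l\bP_\bx(\tau_l\le t)<\infty$ for every $t$, so $\tau_k\to\infty$. Finally, for any supersolution, take $\delta=0$ in \eqref{dynkin} and let $k\to\infty$, using Fatou's lemma.
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorem \ref{thm.VN}]
If $V$ is a classical solution, Proposition \ref{prop.comp} applied to $\pm V$ gives $V(t,\bx)=\E_\bx[G(m^N_t)]$ on $D^N$. This proves uniqueness.

For existence, define $V$ by this formula on $D^N$, and on $\partial^1(D^N)$ by $\cB V=0$. The Markov property at $t_1=t\wedge\tau_1$ gives $V(t,\bx)=\E_\bx[V(t-t_1,\bX_{t_1-})]$. Thus $V$ is the Brownian solution of a Cauchy-Dirichlet problem on $D^N$ with bounded Borel data. Such a function is smooth and solves the heat equation in the interior, and it attains its data continuously at each regular boundary point where the data are continuous; see \cite{Doob}. This applies on $\{0\}\times D^N$. It also applies on $(0,\infty)\times\partial^1(D^N)$, because the boundary is smooth there and the data are averages of interior values of $V$.
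\end{proof}

\section{The function $F$ and its averages}\label{sec.F}

Fix $s\ge0$ throughout this section. We study $G$ on the convex cone
\[
\cK=\{\nu Q_s:\nu\in\cM\},
\]
which contains $\rho$. By Lemma \ref{lem.flow}, any two probability measures in $\cK$ are within $\eps=Ce^{-cs}$ of each other in the norm $\|\cdot\|$. Put $A=\eps[G]$.

\subsection{Definition and basic properties}

A population of killed particles may die out, so we add a unit mass before normalizing. For $\nu\in\cK$ and a finite signed measure $\beta$, define
\[
L(\nu)=\frac1{1+\|\nu\|},\qquad\wh\nu=L(\nu)(\rho+\nu),\qquad F(\nu)=G(\wh\nu),\qquad F'(\nu;\beta)=L(\nu)\int\frac{\delta G}{\delta m}(\wh\nu,x)\,\beta(dx).
\]
Then $\wh\nu$ is a probability measure in $\cK$. If $\nu$ and $\nu+\alpha$ belong to $\cK$, with $\alpha$ possibly signed, then
\begin{equation}\label{hat.diff}
\wh{\nu+\alpha}-\wh\nu=L(\nu+\alpha)\big(\alpha-\alpha(D)\wh\nu\big).
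\end{equation}
Together with \eqref{def.deriv}, this shows that $F'$ is the directional derivative of $F$, so that
\begin{equation}\label{F.chain}
F(\nu+\alpha)-F(\nu)=\int_0^1F'(\nu+r\alpha;\alpha)\,dr .
\end{equation}

\begin{lem}\label{lem.F}
Let $\nu,\alpha,\alpha',\beta\in\cK$, with $\|\alpha\|\le1$ and $\|\alpha'\|\le2$. Then
\begin{align}
|F(\nu)-G(\ov\nu)|&\le AL(\nu)\qquad\text{if }\nu\ne0,\label{F.0}\\
|F'(\nu;\nu)|&\le A\|\nu\|L(\nu)^2,\label{F.1}\\
|F'(\nu+\alpha';\beta)-F'(\nu+\alpha;\beta)|&\le12A\|\beta\|L(\nu+\alpha)^2.\label{F.2}
\end{align}
\end{lem}

\begin{proof}
For $\nu\ne0$ we have $\ov\nu-\wh\nu=L(\nu)(\ov\nu-\rho)$, so $\|\ov\nu-\wh\nu\|\le\eps L(\nu)$. This gives \eqref{F.0}. By the normalization in \eqref{def.deriv}, for $\beta\ne0$,
\begin{equation}\label{centering}
\Big|\int\frac{\delta G}{\delta m}(\wh\nu,x)\,\beta(dx)\Big|\le\Big\|\frac{\delta G}{\delta m}\Big\|_\infty\|\beta\|\,\|\ov\beta-\wh\nu\| .
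\end{equation}
Taking $\beta=\nu$ gives \eqref{F.1}.

Now let $\gamma\in\cK$. We have $|L(\nu+\gamma)-L(\nu)|\le\|\gamma\|L(\nu)^2$, and $\|\wh{\nu+\gamma}-\wh\nu\|\le\eps\|\gamma\|L(\nu)$ by \eqref{hat.diff}. Change the two factors in the definition of $F'$ one at a time, using \eqref{centering} with $\|\ov\beta-\wh\nu\|\le\eps$. This yields
\[
|F'(\nu+\gamma;\beta)-F'(\nu;\beta)|\le\Big(\Big\|\frac{\delta G}{\delta m}\Big\|_\infty+\Big\|\frac{\delta^2G}{\delta m^2}\Big\|_\infty\Big)\eps\|\gamma\|\|\beta\|L(\nu)^2=A\|\gamma\|\|\beta\|L(\nu)^2 .
\]
Apply this with $\gamma=\alpha$ and $\gamma=\alpha'$. Since $\|\alpha\|+\|\alpha'\|\le3$ and $L(\nu)\le2L(\nu+\alpha)$, we obtain \eqref{F.2}.
\end{proof}

\subsection{Averages over independent particles}

To a particle at $y\in\ov D$ we attach the measure
\[
\kappa(y)=\frac{\delta_yQ_s}{\|Q_s1\|_\infty}\quad\text{if }y\in D,\qquad\kappa(y)=0\quad\text{if }y\in\partial D .
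\]
Thus $\kappa(y)\in\cK$ and $\|\kappa(y)\|\le1$. When $s=0$, the mass of $\sum_j\kappa(y^j)$ is the number of particles in $D$. Define
\[
H_\pm=\pm F+52A\,L .
\]

\begin{prop}\label{prop.exchange}
Let $Y_1,\dots,Y_n$ be independent random points of $\ov D$. Put $\xi_j=\kappa(Y_j)$ and $S=\sum_j\xi_j$, and let $(\xi'_j)_j$ be an independent copy of $(\xi_j)_j$. Then $\E S\in\cK$, and
\begin{align}
\frac1n\sum_{j=1}^n\E H_\pm(S+\xi'_j)&\le\E H_\pm(S),\label{ind.jump}\\
|\E F(S)-F(\E S)|&\le12A\,L(\E S),\label{ind.F}\\
\E L(S)&\le2L(\E S).\label{ind.L}
\end{align}
\end{prop}

\begin{proof}
Each $\E\xi_j$ is a multiple of $\mu_jQ_s$, where $\mu_j$ is the law of $Y_j$ restricted to $D$. Hence $\E S\in\cK$. Write $S_j=S-\xi_j$. All three estimates come from exchanging $\xi_j$ and $\xi'_j$. This preserves the joint law and turns $S$ into $S_j+\xi'_j$.

\smallskip\noindent\textit{Proof of \eqref{ind.jump}.}
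Since $\E H_\pm(S)=\E H_\pm(S_j+\xi'_j)$, it suffices to prove the pointwise inequality
\begin{equation}\label{pointwise}
\sum_j\big(H_\pm(S+\xi'_j)-H_\pm(S_j+\xi'_j)\big)\le0 .
\end{equation}
By \eqref{F.chain},
\[
F(S+\xi'_j)-F(S_j+\xi'_j)=\int_0^1F'(S_j+\xi'_j+r\xi_j;\xi_j)\,dr .
\]
By \eqref{F.2}, with $\nu=S_j$ and $\alpha=\xi_j$, the integrand is within $12A\|\xi_j\|L(S)^2$ of $F'(S;\xi_j)$. Now $\sum_jF'(S;\xi_j)=F'(S;S)$, so \eqref{F.1} gives
\[
\Big|\sum_j\big(F(S+\xi'_j)-F(S_j+\xi'_j)\big)\Big|\le13A\|S\|L(S)^2 .
\]
On the other hand, $L(S+\xi'_j)$ and $L(S_j+\xi'_j)$ are both at least $L(S)/2$, so
\[
\sum_j\big(L(S+\xi'_j)-L(S_j+\xi'_j)\big)=-\sum_j\|\xi_j\|L(S+\xi'_j)L(S_j+\xi'_j)\le-\tfrac14\|S\|L(S)^2 .
\]
The last two displays prove \eqref{pointwise}.

\smallskip\noindent\textit{Proof of \eqref{ind.F}.}
Let $S^r=rS+(1-r)\E S$. Independence and the exchange give
\[
\E F'(S^r;\E\xi_j)=\E F'(S^r;\xi'_j)=\E F'(S^r-r\xi_j+r\xi'_j;\xi_j).
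\]
Use \eqref{F.chain}, and then \eqref{F.2} with $\nu=S^r-r\xi_j\in\cK$, $\alpha=r\xi_j$ and $\alpha'=r\xi'_j$. We get
\begin{align*}
|\E F(S)-F(\E S)|&=\Big|\int_0^1\sum_j\E\big[F'(S^r;\xi_j)-F'(S^r-r\xi_j+r\xi'_j;\xi_j)\big]\,dr\Big|\\
&\le12A\,\E\Big[\|S\|\int_0^1L(S^r)^2\,dr\Big].
\end{align*}
The last integral equals $L(S)L(\E S)$, and $\|S\|L(S)\le1$.

\smallskip\noindent\textit{Proof of \eqref{ind.L}.}
Since $L(S_j+\xi'_j)\le2L(S)$,
\[
\|\E S\|\,\E L(S)=\sum_j\E\big[\|\xi'_j\|L(S)\big]=\sum_j\E\big[\|\xi_j\|L(S_j+\xi'_j)\big]\le2\,\E\big[\|S\|L(S)\big].
\]
Adding $\E L(S)$ to both sides gives $(1+\|\E S\|)\,\E L(S)\le2$.
\end{proof}

\section{Convergence}\label{sec.conv}

We first estimate the error made on a bounded time interval, then bound its weight uniformly in time, and finally sum the errors.

\subsection{Convergence on a bounded time interval}

\begin{prop}\label{prop.step}
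Let $\bX_0\sim m_1\otimes\cdots\otimes m_N$, where $m_i\in\cP(D)$, and let $m=\frac1N\sum_im_i$. Then for $0\le t\le2$ and $s\ge0$,
\[
\big|\E\,U(s,m^N_t)-U(t+s,m)\big|\le\frac{C[G]\,e^{-cs}}{1+Nm(\phi)}.
\]
\end{prop}

\begin{proof}
We use the notation of Section \ref{sec.F} for this value of $s$. For $t\ge0$ and $\bx\in\ov D^N$, define
\begin{equation}\label{def.W}
W_\pm(t,\bx)=\E\,H_\pm\Big(\sum_{i=1}^N\kappa\big(B^{i,x^i}_t\big)\Big),
\end{equation}
where the $B^{i,x^i}$ are independent Brownian motions started at $x^i$ and stopped on $\partial D$.

\smallskip\noindent\textit{Step 1: $W_\pm$ are supersolutions.}
They are bounded, because $H_\pm$ are. For $t>0$, splitting according to the set $I$ of survivors gives
\[
W_\pm(t,\bx)=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\notin I}\big(1-Q_t1(x^i)\big)\int_{D^I}H_\pm\Big(\sum_{i\in I}\kappa(y^i)\Big)\prod_{i\in I}q_t(x^i,y^i)\,dy^i .
\]
Hence $W_\pm$ is smooth on $(0,\infty)\times\ov D^N$ and solves $\partial_tW_\pm=\frac12\Delta_\bx W_\pm$. It is continuous at the points of $\{0\}\times D^N$, because $\by\mapsto H_\pm(\sum_i\kappa(y^i))$ is continuous on $D^N$.

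Suppose that $x^i\in\partial D$, so that the $i$th particle contributes nothing to \eqref{def.W}. With $\xi_j=\kappa(B^{j,x^j}_t)$ and $S=\sum_{j\ne i}\xi_j$, we have
\[
W_\pm(t,\bx)=\E H_\pm(S),\qquad W_\pm(t,\bx^{i,j})=\E H_\pm(S+\xi'_j).
\]
So $\cB W_\pm\ge0$ is exactly \eqref{ind.jump}, with $n=N-1$.

\smallskip\noindent\textit{Step 2: Conclusion.}
For $\bx\in D^N$, the measure $\sum_i\kappa(x^i)$ is a positive multiple of $m^N_\bx Q_s$. Thus \eqref{F.0} gives $\pm U(s,m^N_\bx)\le W_\pm(0,\bx)$, and Proposition \ref{prop.comp} yields
\[
\pm\E\,U(s,m^N_t)\le\E\,W_\pm(t,\bX_0)=\E H_\pm(S).
\]
Here $S$ now denotes $\sum_{i=1}^N\kappa(Y_i)$, where the $Y_i$ are the positions at time $t$ of independent stopped Brownian motions with initial laws $m_i$. Its mean is
\[
\E S=\frac{N\,mQ_{t+s}}{\|Q_s1\|_\infty},
\]
so $G(\ov{\E S})=U(t+s,m)$. By \eqref{ind.F}, \eqref{ind.L} and \eqref{F.0},
\[
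\E H_\pm(S)\le\pm F(\E S)+116A\,L(\E S)\le\pm U(t+s,m)+117A\,L(\E S).
\]
Finally, $A=C[G]e^{-cs}$, and Lemma \ref{lem.flow} gives $\|\E S\|\ge C^{-1}Nm(\phi)$ for $t\le2$.
\end{proof}

\subsection{The mass away from the boundary}

\begin{lem}\label{lem.mass}
For all $t\ge1$ and $\bx\in D^N$,
\[
\E_\bx\Big[\frac1{1+Nm^N_t(\phi)}\Big]\le\frac CN .
\]
\end{lem}

\begin{proof}
Since $\phi\le1$, the quantity in brackets is at most $h(\bX_t)$, where $h=1/(1+Z)$. By the Markov property, it suffices to bound $\E_\bx h(\bX_1)$ uniformly in $\bx$. From \eqref{Z.int} and $b\sqrt Z\le\frac N2+\frac12C_0^2Z$, we get
\[
\tfrac12\Delta_\bx h\le-h^2\Big(\frac N2-\frac{C_0^2}2Z\Big)+4Zh^3\le-\frac N2h^2+C_1h,\qquad C_1=4+\frac{C_0^2}2 .
\]
Let $a(t)=\max(1-t,0)$ and
\[
\Psi(t,\bx)=a(t)^2h(\bx)+\frac{(2+C_1)^2}{2N}\,t .
\]
Then $\cB\Psi\ge0$ by \eqref{Z.bdry}, and
\[
\partial_t\Psi-\tfrac12\Delta_\bx\Psi\ge\frac N2(ah)^2-(2+C_1)\,ah+\frac{(2+C_1)^2}{2N}\ge0 .
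\]
Proposition \ref{prop.comp} gives $\E_\bx h(\bX_1)\le\Psi(1,\bx)=(2+C_1)^2/(2N)$.
\end{proof}

\subsection{Uniform in time convergence}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\bX_0\sim m_1\otimes\cdots\otimes m_N$. By Theorem \ref{thm.VN}, the integral in \eqref{main.est} equals $\E\,G(m^N_t)$. Write $t=r+n$, where $n\ge0$ is an integer, $0\le r<2$, and $r\ge1$ unless $n=0$. Set
\[
u_k=\E\,U\big(n-k,m^N_{r+k}\big),\qquad0\le k\le n,
\]
so that $u_n=\E\,G(m^N_t)$. Proposition \ref{prop.step} gives
\[
|u_0-U(t,m)|\le\frac{C[G]\,e^{-cn}}{1+Nm(\phi)}\le\frac{C[G]\,e^{-ct}}{1+N\ell(m)}.
\]
For $0\le k<n$, condition on $\bX_{r+k}$ and apply Proposition \ref{prop.step} with Dirac initial laws, over a time interval of length one and with $s=n-k-1$. Since $r+k\ge1$, Lemma \ref{lem.mass} then gives
\[
|u_{k+1}-u_k|\le C[G]\,e^{-c(n-k-1)}\,\E\Big[\frac1{1+Nm^N_{r+k}(\phi)}\Big]\le\frac{C[G]}N\,e^{-c(n-k-1)} .
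\]
Summing over $k$ proves \eqref{main.est}. Estimate \eqref{main.iid} is the case $m_1=\dots=m_N$, since $\ell(m)\le\operatorname{diam}(D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
As $\sigma>d/2$, the space $H^\sigma(D)$ embeds in a H\"older space. Hence $K(x,y)=\langle\delta_x,\delta_y\rangle_{H^{-\sigma}}$ is continuous on $\ov D\times\ov D$. For fixed $t$, the quadratic function
\[
G(\mu)=\|\mu-\ov p^m_t\|^2_{H^{-\sigma}}=\iint K\,d(\mu-\ov p^m_t)^{\otimes2}
\]
has two continuous linear derivatives, with $[G]\le C\|K\|_\infty$. It satisfies $U(t,m)=0$, so the first claim follows from \eqref{main.iid}.

For the second, \eqref{main.est} with Dirac masses and Lemma \ref{lem.flow} give
\[
|V^N(t,\bx)-G(\rho)|\le C[G]\big(N^{-1}+e^{-ct}\big),\qquad\bx\in D^N .
\]
Integrate against $P^N$, use invariance, and let $t\to\infty$.
\end{proof}

\appendix

\section{Long time behavior of the heat flow}\label{app.flow}

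\begin{proof}[Proof of Lemma \ref{lem.flow}]
By Hopf's lemma $\rho\ge\phi/C$. Therefore
\[
Q_t1\ge\frac{Q_t\rho}{\|\rho\|_\infty}=\frac{e^{-\lambda_1t}\rho}{\|\rho\|_\infty}\ge C^{-1}e^{-\lambda_1t}\phi .
\]
The other two bounds are trivial for $t\le1$, so let $t\ge1$. The operator $Q_1$ maps $L^2(D)$ boundedly into $C^1(\ov D)$, and functions in its range vanish on $\partial D$. Hence
\[
|Q_tf|\le C\|Q_{t-1}f\|_{L^2}\,\phi .
\]
Taking $f=1$ gives $Q_t1\le Ce^{-\lambda_1t}$. Next take $f=g-\rho(g)$, where $|g|\le1$. This function is orthogonal to $\rho$ in $L^2(D)$, so $\|Q_{t-1}f\|_{L^2}\le Ce^{-\lambda_2t}$. It follows that
\[
|Q_tg-\rho(g)\,Q_t1|\le Ce^{-\lambda_2t}\phi\le Ce^{-ct}\,Q_t1 .
\]
Integrating against $m$ and dividing by $m(Q_t1)$ gives $|\ov p^m_t(g)-\rho(g)|\le Ce^{-ct}$.
\end{proof}

\begin{thebibliography}{CDGR20}

\bibitem[BBF12]{BBF}
M. Bieniek, K. Burdzy and S. Finch.
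Non-extinction of a Fleming-Viot particle model.
\emph{Probab. Theory Related Fields}, 153:293--332, 2012.

\bibitem[BBP12]{BBP}
M. Bieniek, K. Burdzy and S. Pal.
Extinction of Fleming-Viot-type particle systems with strong drift.
\emph{Electron. J. Probab.}, 17(11):1--15, 2012.

\bibitem[BHM00]{BHM}
K. Burdzy, R. Ho{\l}yst and P. March.
A Fleming-Viot particle representation of the Dirichlet Laplacian.
\emph{Comm. Math. Phys.}, 214:679--703, 2000.

\bibitem[CCJS26]{CCJS}
P. Cardaliaguet, M. Cirant, J. Jackson and P.~E. Souganidis.
Uniform in time weak convergence for a Fleming-Viot particle system with hard killing.
arXiv:2609.22561, 2026.

\bibitem[CDGR20]{CDGR}
F. C\'erou, B. Delyon, A. Guyader and M. Rousset.
A central limit theorem for Fleming-Viot particle systems.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:637--666, 2020.

\bibitem[CHV25]{CHV}
A.~M.~G. Cox, E. Horton and D. Villemonais.
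Linear and uniform in time bound for the binary branching model with Moran type interactions.
arXiv:2501.18208, 2025.

\bibitem[CST22]{CST}
J.-F. Chassagneux, L. Szpruch and A. Tse.
Weak quantitative propagation of chaos via differential calculus on the space of measures.
\emph{Ann. Appl. Probab.}, 32:1929--1969, 2022.

\bibitem[DM04]{DM}
P. Del Moral.
\emph{Feynman-Kac Formulae: Genealogical and Interacting Particle Systems with Applications}.
Springer, 2004.

\bibitem[DMV18]{DMV}
P. Del Moral and D. Villemonais.
Exponential mixing properties for time inhomogeneous diffusion processes with killing.
\emph{Bernoulli}, 24:1010--1032, 2018.

\bibitem[Doo84]{Doob}
J.~L. Doob.
\emph{Classical Potential Theory and Its Probabilistic Counterpart}.
Springer, 1984.

\bibitem[GK12]{GK}
I. Grigorescu and M. Kang.
Immortal particle for a catalytic branching process.
\emph{Probab. Theory Related Fields}, 153:333--361, 2012.

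\bibitem[Rou06]{Rou}
M. Rousset.
On the control of an interacting particle estimation of Schr\"odinger ground states.
\emph{SIAM J. Math. Anal.}, 38:824--844, 2006.

\bibitem[Vil14]{Vil}
D. Villemonais.
General approximation method for the distribution of Markov processes conditioned not to be killed.
\emph{ESAIM Probab. Stat.}, 18:441--467, 2014.

\end{thebibliography}

\end{document}
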